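\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\an}[1]{{#1}_{\mathrm{an}}}
\newcommand{\PS}{\mathbf{PS}_p}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\HS}{\underline{\mathrm{HS}}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{A direct proof of the non-separated GAGA principle}
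\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Hall's GAGA theorems for non-separated
Deligne--Mumford stacks. Zariski's Main Theorem and a Stein factorization
algebraize an entire \'etale chart, and the same two tools then algebraize
the descent datum. There is no d\'evissage, and GAGA is assumed only for
projective schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ and $X$ be Deligne--Mumford stacks, locally of finite type over $\C$,
with analytifications $\an Z$ and $\an X$. If $Z$ is a proper scheme and $X$
is a separated scheme, then every holomorphic map $\an Z\to\an X$ is
algebraic, because the classical GAGA theorem applies to its graph. For
non-separated $X$ the graph need not be closed. J.~Hall showed that the
conclusion survives \cite[Thm.~1]{Hal11}; see also \cite{Hal14}.

\begin{mainthm}[Hall]\label{thm:hom}
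Let $X$ be a Deligne--Mumford stack, locally of finite type over $\C$, whose
diagonal is quasi-compact and separated. If $Z$ is a proper Deligne--Mumford
$\C$-stack, then
\[
\Hom(Z,X)\to\Hom(\an Z,\an X)
\]
is an equivalence of groupoids.
\end{mainthm}

For quasi-compact algebraic stacks $X$ with affine diagonal, J.~Lurie had
obtained this equivalence from Tannaka duality \cite{Lur04}. That method has
since been applied to mapping stacks, under Tannakian hypotheses on the target
\cite{HP18,Wan26}.

Hall derives Theorem \ref{thm:hom} from a stronger result. A
\textbf{pseudosheaf} on $X$ consists of a proper stack $Z$, a representable,
quasi-finite, and separated morphism $Z\to X$, and a coherent sheaf $F$ on
$Z$. These form a category $\PS(X)$, in which an arrow $(Z,F)\to(Z',F')$ is a
finite $X$-morphism $t\colon Z'\to Z$ together with a map $F\to t_*F'$. Call a
morphism of analytic stacks \textbf{locally quasi-finite} if it is
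representable and has finite fibers. Using this notion in place of
quasi-finiteness defines $\PS(\an X)$.

\begin{mainthm}[{Hall \cite[Thm.~2]{Hal11}}]\label{thm:ps}
For $X$ as in Theorem \ref{thm:hom}, analytification is an equivalence of
categories $\PS(X)\to\PS(\an X)$.
\end{mainthm}

The purpose of this paper is to give a simpler proof of both theorems. The
problem is to algebraize a locally quasi-finite morphism $\cZ\to\an X$ with
$\cZ$ proper. In \cite{Hal11}, $X$ is replaced by covers that are
isomorphisms, or \'etale, only over a dense open set. The stack $\cZ$ is then
rebuilt by two noetherian inductions, using pushouts along finite morphisms
and conductor squares. That proof also needs the Chow lemma of
Raynaud--Gruson, Artin's comparison theorem for constructible sheaves, and
GAGA for proper stacks.

We work instead with an \'etale cover $U\to X$ by an affine scheme, so there
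is nothing to rebuild. Choose a projective compactification $U\subset P$.
Zariski's Main Theorem, applied to $U\to X\times P$, enlarges $U$ to a stack
$\bar U$ that is \emph{proper over $X$ and maps to $P$}. The pullback of $\cZ$
to $\bar U$ is then proper, so its Stein factorization over $\an P$ is
algebraic by Serre's theorem. This Stein factorization contains the pullback
of $\cZ$ to $U$, nilpotents included, as a Zariski open subspace. Repeating
the step over $U\times_XU$ algebraizes the descent datum.

None of the ingredients of Hall's proof listed above is used. In particular,
the equivalence $\Coh(Z)\simeq\Coh(\an Z)$ for proper Deligne--Mumford stacks,
due to B.~To\"en \cite[Thm.~5.10]{Toe99} and extended in \cite{PY16}, comes
out as a consequence. (For proper schemes, a different proof of that
equivalence without d\'evissage is given in \cite{Hal23}.)

The individual devices are old. Compactifying a graph is the idea of Chow's
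lemma. Embedding the quasi-finite locus in the Stein factorization is
Grothendieck's proof of Zariski's Main Theorem \cite[4.4.1]{EGA3}. The closest
precedent is \cite[\S4]{Hal11}, where Zariski's Main Theorem and Stein
factorization are combined within the birational d\'evissage. Square-zero
extensions, which we use to treat sheaves, appear in \cite[\S2]{Hal11}. Our
contribution is to apply these devices to an atlas of $X$, which removes the
induction.

For completeness, \S\ref{sec:app} recalls how Hall passes from Theorem
\ref{thm:ps} to its variant for algebraic stacks and to the GAGA principle for
families.

\subsection{Notation}
Schemes and algebraic stacks are locally of finite type over $\C$. A
\textbf{DM stack} is a Deligne--Mumford stack with quasi-compact and separated
diagonal. DM stacks are stable under fiber products. The diagonal of any
morphism between them is representable, quasi-finite, and separated, hence
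quasi-affine.

Analytic spaces may be non-reduced and non-Hausdorff. A morphism between them
is \textbf{proper} if it is separated and closed, with compact fibers. Analytic
stacks have a smooth atlas and representable diagonal. An analytic stack $\cZ$
is \textbf{proper} if its diagonal is proper and its space of points $|\cZ|$
is compact. If $X=[U/R]$ is a presentation, then $\an X=[\an U/\an R]$. This
construction commutes with fiber products.

\section{Examples}

The following examples are not needed for the proofs. They show what $\bar U$
looks like and where the hypotheses enter.

\begin{ex}
Let $X$ be $\PP^1$ with a doubled origin, let $U\subset X$ be one of the two
copies of $\PP^1$, and let $P=U$. The closure $\bar U$ of $U$ in $X\times P$
is isomorphic to $X$, so it is not separated. This is harmless, since only the
pullback of $\cZ$ to $\bar U$ has to be proper. If $\cZ$ is the disjoint union
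of the two copies of $\an\PP^1$, that pullback is $\cZ$ itself, which is
finite over $\an P$. The pullback to $U$ is obtained from it by deleting one
point.
\end{ex}

\begin{ex}
Consider two counterexamples from \cite[\S2]{Hal11}. An elliptic curve has
non-algebraic maps to $B\mathbb Z$. Here the chart $\Spec\C\to B\mathbb Z$ is
not quasi-compact, so $\bar U$ does not exist. Two copies of $\an\PP^1$ glued
along an open disc form a compact, non-algebraic space with finite fibers over
$\an\PP^1$. This space is not Hausdorff, so the Stein factorization theorem
does not apply.
\end{ex}

\section{Preliminaries}

Besides \'etale descent, the proofs of Theorems \ref{thm:hom} and \ref{thm:ps}
use the following standard results.

\begin{enumerate}
\item[(A)] \emph{Comparison} \cite[Exp.~XII, \S1, 3.1, 3.2, 4.2]{SGA1}.
Analytification of schemes is faithful. A finite type morphism of schemes is
flat, \'etale, surjective, proper, or an isomorphism if and only if its
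analytification is. Analytification of coherent sheaves is exact and faithful,
and commutes with finite direct images.

\item[(B)] \emph{Projective GAGA} \cite{Ser56}, \cite[Exp.~XII, 4.6]{SGA1}.
Let $P$ be a projective scheme. Every analytic space finite over $\an P$ is
the analytification of a finite $P$-scheme. In particular, closed analytic
subsets of $\an P$ are algebraic.

\item[(C)] \emph{Stein factorization} \cite[\S10.6.1]{GR84}. A proper morphism
of Hausdorff analytic spaces sends closed analytic subsets to closed analytic
subsets. It factors as a proper surjection $h$, with connected fibers and
$h_*\OO=\OO$, followed by a finite morphism.

\item[(D)] \emph{Zariski's Main Theorem} \cite[Thms.~16.5, 16.6]{LMB}. Let $Y$
be a DM stack of finite type. Every representable, quasi-finite, and separated
morphism to $Y$ is an open immersion followed by a finite morphism. Moreover,
$Y$ admits a finite surjection from a scheme.

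\item[(E)] \emph{Coarse spaces.} Let $\cT$ be an analytic stack with an
\'etale atlas and proper diagonal. Then $M=|\cT|$, with the sheaf
$\Omega\mapsto\Gamma(\Omega,\OO_\cT)$, is a Hausdorff analytic space. Every
morphism from $\cT$ to an analytic space factors through $M$. The map
$\cT\to M$ sends closed analytic substacks onto closed analytic subsets, and
is an isomorphism over any open set where the stabilizers are trivial.
\end{enumerate}

Statement (E) is a form of Cartan's theorem on quotients by finite groups.
Since we need it with nilpotents, a proof is included in Appendix
\ref{app:coarse}. We also need two parts of (A) for stacks.

\begin{lem}\label{lem:compare}
Let $Z$ and $Z'$ be DM stacks of finite type.
\begin{enumerate}
\item $Z$ is proper if and only if $\an Z$ is proper.
\item A morphism $Z'\to Z$ is an equivalence if its analytification is.
\end{enumerate}
\end{lem}

\begin{proof}
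(1) Let $A\to Z$ be an affine \'etale atlas. By (A) for
$A\times_ZA\to A\times A$, the diagonal of $Z$ is proper if and only if that
of $\an Z$ is. Assume that both are, and choose a finite surjection $S\to Z$
from a scheme, which is then separated. Now $Z$ is proper if and only if $S$
is proper. By (A) this means that $\an S$ is compact, or equivalently that
$|\an Z|$ is compact.

(2) Let $A\to Z'$ be an affine \'etale atlas. By (A), applied over an atlas of
$Z$, the composite $A\to Z$ is \'etale and surjective. By (A) again,
$A\times_{Z'}A\to A\times_ZA$ is an isomorphism. So $Z'$ and $Z$ are quotients
of the same groupoid.
\end{proof}

\section{Non-separated GAGA}

Theorems \ref{thm:hom} and \ref{thm:ps} will both follow formally from an
existence statement.

\begin{thm}\label{thm:exist}
Let $X$ be a DM stack and let $\cZ\to\an X$ be a locally quasi-finite morphism
from a proper analytic stack. Then there are a proper DM stack $Z$, a
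representable, quasi-finite, and separated morphism $Z\to X$, and an
equivalence $\an Z\simeq\cZ$ over $\an X$.
\end{thm}

Its proof uses each of the next two propositions twice.

\begin{prop}[Compactifying a chart]\label{prop:compactify}
Let $Y$ be a DM stack of finite type, let $U$ be an open subscheme of a
projective scheme $P$, and let $U\to Y$ be a morphism. Then there is an open
immersion $U\subset\bar U$ of DM stacks such that $U\to Y$ extends to a proper
schematic morphism $\bar U\to Y$, and $U\to P$ extends to a morphism
$\bar U\to P$.
\end{prop}

\begin{prop}[Algebraizing a chart]\label{prop:algebraize}
Let $\cT$ be a proper analytic stack with an \'etale atlas. Let
$\cV\subset\cT$ be the complement of a closed analytic substack, and assume
that $\cV$ is an analytic space. Let $P$ be a projective scheme and let
$g\colon\cT\to\an P$ be a morphism whose restriction to $\cV$ has finite
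fibers. Then there are a finite $P$-scheme $W$, an open subscheme
$V\subset W$, and a lift $h\colon\cT\to\an W$ of $g$ that restricts to an
isomorphism $\cV\to\an V$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Since $|\cZ|$ is compact, it maps into a quasi-compact open substack of $X$.
So we may assume that $X$ is of finite type. For a DM stack $T$ over $X$, put
$\cZ_T=\cZ\times_{\an X}\an T$. We make three observations.
\begin{itemize}
\item If $T$ is a scheme, then $\cZ_T$ is an analytic space with finite fibers
over $\an T$.
\item If $T\to X$ is proper and schematic, then $\cZ_T\to\cZ$ is proper and
representable, so $\cZ_T$ is a proper analytic stack. It has an \'etale atlas,
being representable over $\an X$.
\item If $T\subset\bar T$ is open, then $\cZ_T$ is the complement of a closed
analytic substack of $\cZ_{\bar T}$.
\end{itemize}

\smallskip\noindent\textbf{The chart.}
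Choose an \'etale surjection $U\to X$ from an affine scheme, and an open
immersion of $U$ into a projective scheme $P$. Let $\bar U$ be given by
Proposition \ref{prop:compactify}. By the three observations, Proposition
\ref{prop:algebraize} applies to $\cZ_U\subset\cZ_{\bar U}\to\an P$. It gives
a finite $P$-scheme $W$, an open subscheme $V\subset W$, and a morphism
\[
h\colon\cZ_{\bar U}\to\an W
\]
that identifies $\cZ_U$ with $\an V$. The morphism $V\to P$ sends closed
points into $U$, so it factors through $U$. The resulting morphism $V\to U$ is
quasi-finite and separated, and its analytification is the projection
$\cZ_U\to\an U$.

\smallskip\noindent\textbf{The descent datum.}
Let $R=U\times_XU$, with projections $p_1,p_2$. The scheme $R$ is quasi-affine
and of finite type, so it is open in a projective scheme $Q$. Apply
Proposition \ref{prop:compactify} to $R\to\bar U\times_X\bar U$. We obtain
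$R\subset\bar R$, with $\bar R$ proper and schematic over $X$, a morphism
$\bar R\to Q$, and two $X$-morphisms $\bar R\to\bar U$ extending $p_1$ and
$p_2$. These induce $q\colon\cZ_{\bar R}\to\an Q$ and
$q_1,q_2\colon\cZ_{\bar R}\to\cZ_{\bar U}$. The scheme $W\times W\times Q$ is
projective, and
\[
(hq_1,\,hq_2,\,q)\colon\cZ_{\bar R}\to\an{(W\times W\times Q)}
\]
has finite fibers on $\cZ_R$, because $q$ does. Proposition
\ref{prop:algebraize} therefore gives a finite type scheme $V'$ with
$\an{V'}=\cZ_R$, on which this map is algebraic. It sends closed points into
$V\times V\times R$, so we have a morphism
$(a_1,a_2,r)\colon V'\to V\times V\times R$. For $i=1,2$, the square on the
left analytifies to the cartesian square on the right:
\[
\xymatrix{V'\ar[r]^{a_i}\ar[d]_r & V\ar[d]\\ R\ar[r]^{p_i} & U}
\qquad\qquad
\xymatrix{\cZ_R\ar[r]^{q_i}\ar[d] & \cZ_U\ar[d]\\ \an R\ar[r] & \an U.}
\]
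By (A), the left square commutes and is cartesian. We obtain an
$R$-isomorphism
\[
\varphi\colon p_1^*V\cong V'\cong p_2^*V
\]
whose analytification is the canonical descent datum on $\cZ_U$. Since
analytification is faithful, $\varphi$ satisfies the cocycle condition over
the scheme $U\times_XU\times_XU$.

\smallskip\noindent\textbf{Descent.}
The morphism $V\to U$ is quasi-affine, so $(V,\varphi)$ descends to a
representable, quasi-finite, and separated morphism $Z\to X$. The stacks
$\an Z$ and $\cZ$ have isomorphic descent data along $\an U\to\an X$, so they
are equivalent over $\an X$. Finally, $Z$ is proper by Lemma
\ref{lem:compare}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compactify}]
The morphism $U\to Y\times P$ is the graph $U\to Y\times U$ followed by an
open immersion. The graph is a base change of the diagonal of $Y$, so
$U\to Y\times P$ is representable, quasi-finite, and separated. By (D) it
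factors as $U\subset\bar U\to Y\times P$, with the first map an open immersion
and the second finite. The projection $Y\times P\to Y$ is proper and
schematic, hence so is $\bar U\to Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebraize}]
By (E) we may replace $\cT$ by its coarse space, which is compact and
Hausdorff. Then $g$ is proper. By (C) and (B), it has a Stein factorization
$\cT\xrightarrow{h}\an W\to\an P$, where $W$ is a finite $P$-scheme.

Let $v\in\cV$. The fiber $h^{-1}(h(v))$ meets the open set $\cV$ in a finite
set, so $v$ is an isolated point of it. As the fiber is connected, it equals
$\{v\}$. Thus $h$ is injective on $\cV$, and $h(\cV)$ is the complement of
$h(\cT\setminus\cV)$. The latter set is closed and analytic by (C), hence
algebraic by (B). So $h(\cV)=\an V$ for an open subscheme $V\subset W$, and
$\cV=h^{-1}(\an V)$. The map $\cV\to\an V$ is a proper bijection, hence a
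homeomorphism. It is an isomorphism because $h_*\OO_\cT=\OO_{\an W}$.
\end{proof}

It remains to pass from the existence of objects to the existence of
morphisms.

\begin{lem}\label{lem:section}
Let $p\colon Y\to Z$ be a morphism of DM stacks, with $Z$ proper. Every
section of $\an p$ is isomorphic, as a section, to the analytification of a
section of $p$.
\end{lem}

\begin{proof}
A section $\tau\colon\an Z\to\an Y$ is a base change of the diagonal of
$\an p$, so it is locally quasi-finite. Its source is proper by Lemma
\ref{lem:compare}(1). Theorem \ref{thm:exist} gives $t\colon Z'\to Y$, with
$Z'$ proper, and an equivalence $e\colon\an{Z'}\to\an Z$ with
$\an t\cong\tau e$. Composing with $\an p$ identifies $e$ with $\an{(pt)}$. By
Lemma \ref{lem:compare}(2), $pt$ is an equivalence, and $t\circ(pt)^{-1}$ is
the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
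Morphisms $Z\to X$ are sections of $Z\times X\to Z$, so the functor is
essentially surjective by Lemma \ref{lem:section}. Given $f,g\colon Z\to X$,
the $2$-morphisms from $f$ to $g$ are the sections of the schematic morphism
$Z\times_{(f,g),\,X\times X}X\to Z$. So the functor is full by Lemma
\ref{lem:section}. It is faithful by (A), applied over an atlas of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
Let $Z'\to B\leftarrow Y$ be morphisms of DM stacks, with $Z'$ proper. The
groupoid $\Hom_B(Z',Y)$ is a fiber of $\Hom(Z',Y)\to\Hom(Z',B)$, so Theorem
\ref{thm:hom} gives
\begin{equation}\label{eq:relative}
\Hom_B(Z',Y)\simeq\Hom_{\an B}(\an{Z'},\an Y).
\end{equation}

We first show that $\Coh(Z)\to\Coh(\an Z)$ is an equivalence for every proper
DM stack $Z$. It is faithful by (A). Write $Z[F]$ for the relative spectrum of
$\OO_Z\oplus F$, where $F$ has square zero, and likewise on the analytic side.
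A map $u\colon\an F\to\an G$ defines a $\an Z$-morphism
$\an{Z[G]}\to\an{Z[F]}$. By \eqref{eq:relative} this comes from a map of
algebras $\OO_Z\oplus F\to\OO_Z\oplus G$, whose component $F\to G$ analytifies
to $u$. So the functor is full. Given $\cF\in\Coh(\an Z)$, Theorem
\ref{thm:exist} algebraizes the finite morphism $\an Z[\cF]\to\an Z$ to some
$t\colon Z'\to Z$. This morphism is representable, quasi-finite, and proper,
hence finite. By (A), the cokernel of $\OO_Z\to t_*\OO_{Z'}$ analytifies to
$\cF$.

This equivalence and Theorem \ref{thm:exist} show that $\PS(X)\to\PS(\an X)$
is essentially surjective. Now let $(Z,F)$ and $(Z',F')$ be pseudosheaves on
$X$. By \eqref{eq:relative}, every $\an X$-morphism $\an{Z'}\to\an Z$ comes
from an $X$-morphism $t\colon Z'\to Z$, unique up to unique isomorphism. Again
$t$ is representable, quasi-finite, and proper, hence finite. By (A) and the
previous paragraph,
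\[
\Hom(F,t_*F')=\Hom\bigl(\an F,(\an t)_*\an{F'}\bigr).
\]
Thus the functor is fully faithful.
\end{proof}

\section{Applications}\label{sec:app}

The two deductions in this section are Hall's \cite[\S\S1,~3]{Hal11}. The
first gives the GAGA statement on which his algebraization of modular
compactifications of $M_{g,n}$ rests.

\begin{cor}[{\cite[Thm.~3]{Hal11}}]
Let $X$ be an algebraic stack with quasi-compact and separated diagonal.
Analytification is an equivalence between the pseudosheaves on $X$ and on
$\an X$ whose underlying stacks are Deligne--Mumford.
\end{cor}

\begin{proof}
The points with finite stabilizer form an open DM substack $X^0\subset X$.
Suppose that $x$ lies in the image of such a pseudosheaf. The stabilizer of
$x$ acts on the fiber over $x$, a non-empty finite set, with finite
stabilizers. Hence $x\in X^0$, and we may apply Theorem \ref{thm:ps} to $X^0$.
\end{proof}

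Now let $X\to Y$ be a quasi-separated morphism of algebraic spaces. A
$T$-point of the \textbf{Hilbert stack} $\HS_{X/Y}$ is a representable and
quasi-finite morphism $Z\to X\times_YT$ such that $Z$ is proper and flat over
$T$, with finite diagonal. This is an algebraic stack, locally of finite type
and with quasi-affine diagonal over $Y$ \cite[Thm.~2]{HR14}. Let $\cH$ be the
stack on analytic $\an Y$-spaces defined in the same way from $\an X\to\an Y$,
using locally quasi-finite morphisms.

\begin{cor}[{\cite[Thm.~5]{Hal11}}]
The natural morphism $\Phi\colon\an{(\HS_{X/Y})}\to\cH$ is an equivalence.
\end{cor}

\begin{proof}
Let $S$ be a local artinian scheme. A scheme and its analytification have the
same $S$-points. Since $S$-points lift along smooth surjections, the same is
true of $Y$ and of $\HS_{X/Y}$. For each $S\to Y$, apply Theorem
\ref{thm:exist} and \eqref{eq:relative} over $X\times_YS$, and use (A) for
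flatness. This shows that $\Phi$ is an equivalence on artinian points.

Next we show that the diagonal of $\cH$ is representable. Let
$\cZ,\cZ'\in\cH(T)$, where we may assume that $T$ is Hausdorff. By (E), $\cZ$
and $\cZ'$ are analytic spaces. By Bingener's theorem \cite{Bin80}, the
functor $\underline{\Hom}_T(\cZ,\cW)$ is an analytic space whenever $\cZ\to T$
is proper and flat and $\cW\to T$ is separated. Take for $\cW$ the fiber
product of $\cZ$ and $\cZ'$ over $\an X\times_{\an Y}T$. It is separated,
since it has a monomorphism to $\cZ\times_T\cZ'$. The morphisms $\cZ\to\cZ'$
over $\an X\times_{\an Y}T$ are represented by the fiber of
$\underline{\Hom}_T(\cZ,\cW)\to\underline{\Hom}_T(\cZ,\cZ)$ over the identity.
Isomorphisms are pairs of mutually inverse morphisms, so they too are
representable.

Consequently, the base change of $\Phi$ to an analytic space $T$ is a morphism
of analytic stacks $\cT\to T$ that is an equivalence on artinian points. A
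morphism of analytic spaces that is bijective on artinian points is an
isomorphism. Applying this to the diagonal shows that $\cT\to T$ is a
monomorphism. A smooth atlas of $\cT$ surjects onto $T$, and is smooth over
$T$ by the infinitesimal criterion. So $\cT\to T$ has local sections and is an
equivalence.
\end{proof}

\appendix
\section{Coarse spaces}\label{app:coarse}

We prove (E). The argument is standard; see \cite[\S3]{BN06} for the smooth
case of the statement. We use Cartan's theorem \cite{Car57} in this form: if a
finite group $G$ acts linearly on $\C^n$ and $N\subset\C^n$ is open and
invariant, then $N/G$, with the sheaf of invariant functions, is an analytic
space, and $\pi\colon N\to N/G$ is finite.

\begin{proof}[Proof of \textup{(E)}]
Choose a Hausdorff \'etale atlas $A\to\cT$ and put $E=A\times_\cT A$. The
projections $s,t\colon E\to A$ are local isomorphisms, and
$(s,t)\colon E\to A\times A$ is proper. Thus $M$ is the quotient of $A$ by an
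open equivalence relation with closed graph, so it is Hausdorff.

Fix $a\in A$. Its stabilizer $G=(s,t)^{-1}(a,a)$ is compact and discrete,
hence finite. For $\gamma\in G$, let $e_\gamma$ be the unique germ of a
section of $s$ through $\gamma$. By uniqueness these germs are compatible with
composition in $E$, so the maps $te_\gamma$ define an action of $G$ on the
germ $(A,a)$. Hence $a$ has arbitrarily small open neighborhoods $D$ on which
$G$ acts and for which the open sets $e_\gamma(D)$ are disjoint. Since $(s,t)$
is closed, these sets exhaust $(s,t)^{-1}(D\times D)$ when $D$ is small. Then
$[D/G]$ is an open substack of $\cT$, and the corresponding open subset of $M$
is the ringed space $D/G$.

Choose an equivariant splitting of
$\mathfrak m_a\to\mathfrak m_a/\mathfrak m_a^2$. After shrinking $D$, it
embeds $D$ equivariantly as a closed subspace of an invariant open subset $N$
of a representation of $G$. By averaging, $(\pi_*\OO_D)^G$ is a direct summand
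of the coherent sheaf $\pi_*\OO_D$, and is a quotient of
$(\pi_*\OO_N)^G=\OO_{N/G}$. Thus $D/G$ is a closed analytic subspace of $N/G$,
and $M$ is an analytic space.

The remaining assertions are local on $M$. An invariant morphism from $D$
factors uniquely through the ringed space $D/G$. The map $D\to D/G$ is finite,
so it preserves closed analytic subsets, and it is an isomorphism when $G$ is
trivial.
\end{proof}

\end{document}
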